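\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of the convolution estimate\\ for disjoint partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the sharp bound for an $n$-fold convolution at the corner of the Hamming cube, due to Kane--Tao for $n=3$ and to Ivanisvili for general $n$. The one-dimensional case, where the difficulty lies, follows from H\"older's inequality, the AM--GM inequality, and the fact that a concave function lies above its chords. There is no need to classify critical points, treat the boundary separately, or induct on $n$.
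\end{abstract}

\section{Introduction}

For $m\geq 1$, regard the Hamming cube $\{0,1\}^{m}$ as a subset of $\mathbb{Z}^{m}$ and write $1^{m}:=(1,\ldots,1)$. For real functions on the cube we use the notation
\begin{align*}
f_{1}*\cdots*f_{n}(1^{m}):=\sum_{\substack{x_{1},\ldots,x_{n}\in\{0,1\}^{m}\\ x_{1}+\cdots+x_{n}=1^{m}}}\ \prod_{j=1}^{n}f_{j}(x_{j}),
\qquad
\|f\|_{p}:=\Bigg(\sum_{x\in\{0,1\}^{m}}|f(x)|^{p}\Bigg)^{1/p}.
\end{align*}
For an integer $n\geq 2$ put
\begin{align*}
p_{n}:=\log_{n}\frac{n^{n}}{(n-1)^{n-1}}=1+(n-1)\log_{n}\frac{n}{n-1}.
\end{align*}
The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Ivanisvili~\cite{Iv}]\label{thm}
Let $n\geq 2$ and $m\geq 1$. All functions $f_{1},\ldots,f_{n}:\{0,1\}^{m}\to\mathbb{R}$ satisfy
\begin{align}\label{main}
f_{1}*\cdots*f_{n}(1^{m})\leq\prod_{j=1}^{n}\|f_{j}\|_{p_{n}}.
\end{align}
For every such $n$ and $m$, the statement becomes false if $p_{n}$ is increased.
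\end{theorem}

For $n=1$ the number $p_{n}$ is undefined, and (\ref{main}) is obvious with any exponent. Applied to indicator functions, the theorem counts partitions (Section~\ref{sec:cor}).

\begin{corollary}[\cite{Iv}]\label{cor}
If $X$ is a finite family of sets and $n\geq 2$, then there are at most $|X|^{n/p_{n}}$ tuples $(A_{1},\ldots,A_{n-1},A)\in X^{n}$ in which $A$ is the disjoint union of $A_{1},\ldots,A_{n-1}$.
\end{corollary}

Kane and Tao~\cite{KT} proved the case $n=3$, evaluating one critical point numerically, and a remark in their paper sketches an extension to all $n$. Ivanisvili~\cite{Iv} proved the general case by studying critical points in dual coordinates. By the duality of~\cite{CC}, the case $m=1$ is also equivalent to a sharp entropy contraction for the random walk on the complete graph. In that form it appears in work of Gu and Polyanskiy~\cite{GP} on the coloring channel, and of Bristiel and Caputo~\cite[Theorem~1.1, $\ell=n-1$]{BC}. None of these results is used below.

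\section{The proof of the theorem}

We keep the induction on $m$ from~\cite{KT,Iv}; the new part is the proof of its basis. Fix $n\geq 2$, and write $p:=p_{n}$ and $\theta:=\log_{n}\frac{n}{n-1}$. Then
\begin{align}\label{theta}
p-1=(n-1)\theta,\qquad 0<\theta\leq 1,\qquad \Big(\frac1n\Big)^{\theta}=1-\frac1n.
\end{align}

\subsection{Basis: $m=1$}

Taking absolute values and rescaling, we may assume that $f_{j}\geq 0$ and $\|f_{j}\|_{p}=1$ for all $j$. Thus $f_{j}(1)=a_{j}^{1/p}$ and $f_{j}(0)=(1-a_{j})^{1/p}$ with $a_{j}\in[0,1]$, and (\ref{main}) turns into the lemma below.

The arguments in~\cite{KT,Iv,GP} show that the coordinates of an interior critical point take at most two values, and then analyze these values and their multiplicities. We avoid this analysis: the coordinates of a maximizer add up to $1$, and the optimality condition for the largest of them already bounds the maximum. The condition itself is the usual equation for $\ell^{p}$ singular vectors of a multilinear form (see~\cite{Lim}), and reading such an equation at the largest coordinate is a familiar device for bounding eigenvalues.

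\begin{lemma}\label{lem}
For all $a\in[0,1]^{n}$,
\begin{align*}
F(a):=\sum_{j=1}^{n}T_{j}(a)\leq 1,\qquad\text{where}\quad T_{j}(a):=a_{j}^{1/p}\prod_{i\neq j}(1-a_{i})^{1/p}.
\end{align*}
\end{lemma}

\begin{proof}
The continuous function $F$ attains its maximum $M>0$ at some $a\in[0,1]^{n}$. Fix $j$, and replace $a_{j}$ by a variable $t\in[0,1]$. Then $F$ takes the form
\begin{align*}
u\,t^{1/p}+v\,(1-t)^{1/p},
\end{align*}
where the first summand is $T_{j}$, and the constants $u,v\geq 0$ are not both zero. Let $q:=p/(p-1)$. By H\"older's inequality and its equality case, the maximum of this expression is $(u^{q}+v^{q})^{1/q}$, and it is attained only at $t=u^{q}/(u^{q}+v^{q})$; this includes the cases $u=0$ and $v=0$. Hence $a_{j}=(u/M)^{q}$, that is, $u=Ma_{j}^{1/q}$, and so
\begin{align}\label{opt}
T_{j}(a)=u\,a_{j}^{1/p}=Ma_{j}.
\end{align}

Summing (\ref{opt}) over $j$ gives $a_{1}+\cdots+a_{n}=1$. Therefore the largest coordinate, say $s:=a_{1}$, lies in $[\frac1n,1]$. By (\ref{theta}), the concave function $t^{\theta}$ and the affine function $1-\frac{1-t}{n-1}$ agree at $t=\frac1n$ and at $t=1$, so
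\begin{align}\label{chord}
1-\frac{1-s}{n-1}\leq s^{\theta}.
\end{align}
Raise (\ref{opt}) with $j=1$ to the power $p$ and divide by $s$. The AM--GM inequality and (\ref{chord}) then give
\begin{align*}
M^{p}s^{p-1}=\prod_{i=2}^{n}(1-a_{i})\leq\Big(1-\frac{1-s}{n-1}\Big)^{n-1}\leq s^{(n-1)\theta}=s^{p-1}.
\end{align*}
Thus $M\leq 1$.
\end{proof}

\begin{remark}[Sharpness]
The last assertion of Theorem~\ref{thm} comes from the product form of the example in~\cite{KT,Iv}. Suppose that (\ref{main}) holds with an exponent $r$ in place of $p_{n}$. Take $f_{j}(x)=(n-1)^{-|x|/r}$ for all $j$, where $|x|$ is the number of ones in $x$. The convolution has $n^{m}$ terms, each equal to $(n-1)^{-m/r}$, so
\begin{align*}
n^{m}(n-1)^{-m/r}\leq\Big(\frac{n}{n-1}\Big)^{mn/r}.
\end{align*}
This says that $n^{r}\leq n^{n}/(n-1)^{n-1}$, i.e., $r\leq p_{n}$.
\end{remark}

\subsection{Inductive step}

This is the standard slicing argument, as in~\cite{KT}. Assume (\ref{main}) in dimension $m$, and let $f_{1},\ldots,f_{n}$ be functions on $\{0,1\}^{m+1}$. For $\varepsilon\in\{0,1\}$ put $g_{j}(\varepsilon):=\|f_{j}(\cdot,\varepsilon)\|_{p}$, so that $\|g_{j}\|_{p}=\|f_{j}\|_{p}$. Grouping the terms of the convolution by their last coordinates, and applying first the hypothesis and then the basis, we get
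\begin{align*}
f_{1}*\cdots*f_{n}(1^{m+1})
&=\sum_{\substack{\varepsilon_{1},\ldots,\varepsilon_{n}\in\{0,1\}\\ \varepsilon_{1}+\cdots+\varepsilon_{n}=1}}
f_{1}(\cdot,\varepsilon_{1})*\cdots*f_{n}(\cdot,\varepsilon_{n})(1^{m})\\
&\leq g_{1}*\cdots*g_{n}(1)\leq\prod_{j=1}^{n}\|g_{j}\|_{p}=\prod_{j=1}^{n}\|f_{j}\|_{p}.
\end{align*}
This completes the proof of Theorem~\ref{thm}.\qed

\subsection{The proof of Corollary~\ref{cor}}\label{sec:cor}

The deduction is that of~\cite{KT,Iv}. Keeping one point from each nonempty cell of the Venn diagram of $X$ changes neither $|X|$ nor the number of tuples. We may therefore identify the members of $X$ with their indicator vectors in some cube $\{0,1\}^{m}$. Let $f_{1}=\cdots=f_{n-1}$ be the indicator function of $X$, and let $f_{n}(x):=f_{1}(1^{m}-x)$. A set $A$ is the disjoint union of $A_{1},\ldots,A_{n-1}$ exactly when the corresponding vectors satisfy
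\begin{align*}
A_{1}+\cdots+A_{n-1}+(1^{m}-A)=1^{m}.
\end{align*}
Hence the left side of (\ref{main}) is the number of tuples, while the right side is $|X|^{n/p_{n}}$.\qed

\end{document}
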